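\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\pf}{\mathrm{SPrefix}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}

\title{The Distributional Limits of Price Discrimination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intermediary signals what it knows about each buyer to a seller, who then prices to maximize her profit. Bergemann, Brooks, and Morris (2015) determined how much total surplus such signals can give the buyers. We determine, up to a constant factor, all the ways in which surplus can be divided among them.

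Our main result is that the set of achievable surplus vectors is within a factor of $3.15$ of an explicit polymatroid. Under log-concavity conditions, the same holds with a factor of $20$ when the seller screens with an optimal menu, when her cost is private, and when the intermediary has only noisy predictions of the values. Consequently, a platform with \emph{any number of sellers} of these kinds has one scheme that simultaneously approximates \emph{all} symmetric, increasing, concave welfare functions, whatever groups the buyers belong to and whatever wealth they start with. Such a guarantee was known only for a single seller posting a price, an intermediary with perfect knowledge, and buyers grouped by value. We also characterize the persuasion problems that admit such a guarantee, and show that dropping any one of our conditions on supply or noise makes the factor linear in the number of buyers.
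\end{abstract}

\section{Introduction}

Consider a platform that hosts many sellers and holds data about the buyers who visit them. The sellers set the prices. The platform decides what each seller learns about an arriving buyer, and so controls how that seller's market is segmented. Third-degree price discrimination of this kind is an instance of Bayesian persuasion~\cite{KG11}.

For one seller with one good, the aggregate outcome is well understood. If the platform says nothing, buyers below the monopoly price are excluded. If it says everything, the seller takes all the gains from trade. Bergemann, Brooks, and Morris~\cite{BBM15} found a scheme that serves every buyer and holds the seller to her monopoly revenue. This maximizes total consumer surplus.

\subsection{Dividing the Surplus}

A total does not say who receives it. Banerjee, Munagala, Shen, and Wang~\cite{BMSW24} showed that every scheme with the largest total can be arbitrarily unfair. They then constructed a scheme that is \emph{$8$-majorized}: it is within a factor of $8$ of optimal for every non-negative, symmetric, increasing, concave welfare function at once. For general allocation problems, the best such factor grows with the size of the instance~\cite{GM06}.

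Their theorem concerns one seller who posts one price, an intermediary who knows each value exactly, and buyers who differ in nothing but that value. A platform departs from each of these assumptions. Its buyers shop in many markets, and being fair in each market separately can be very unfair overall (Example~\ref{ex:run}). Its sellers offer menus and have private costs. Its predictions are noisy. Fairness often concerns demographic groups or people of unequal wealth. The construction of~\cite{BMSW24} irons surplus along the order of the values, and on a platform there is no such common order.

\subsection{Our Results}

We ask the question that underlies all of these settings:
\begin{quote}
Which divisions of surplus among the buyers can signaling achieve?
\end{quote}
For the model of~\cite{BBM15}, let buyer $b$ have mass $f_b$ and value $v_b$. For a set $S$ of buyers, define
\begin{equation}\label{eq:basic}
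\rho(S)=\min_{r\ge 0}\Big\{\sum_{b:\,v_b<r}f_bv_b+\sum_{b\in S}f_b\,(v_b-r)^+\Big\}.
\end{equation}
When $S$ contains everyone, this is the optimal consumer surplus of~\cite{BBM15}. We show that these numbers describe the whole achievable set.

\begin{theorem}[formally stated as Theorem~\ref{thm:main}]
The function $\rho$ is submodular, and no scheme gives a set $S$ more surplus than $\rho(S)$. Conversely, if $x\ge0$ satisfies $\sum_{b\in S}x_b\le\rho(S)$ for all $S$, then some scheme gives every buyer $b$ at least $x_b/3.15$.

The same holds, with other explicit functions $\rho$ and a factor of $20$, for sellers with menus or private costs under log-concave supply, and for predictions with ordered log-concave errors. It also holds for any collection of such markets.
\end{theorem}

The achievable set is thus nearly a polymatroid. Polymatroids have exactly majorized points, which explains why price discrimination admits a constant factor. They are also closed under adding markets and grouping buyers, which leads to our second theorem.

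\begin{theorem}[formally stated as Theorem~\ref{thm:fair}]
Consider a platform with any number of such markets, any partition of the buyers into weighted groups, and any initial endowments. There is a $20$-majorized scheme. If all markets are as in~\cite{BBM15}, there is an efficient $3.15$-majorized scheme that can be computed in polynomial time.
\end{theorem}

The main theorem also has consequences apart from fairness. Signals that pool only two buyers reproduce a constant fraction of any scheme, buyer by buyer. Moreover, the consumer surplus benchmark of~\cite{BBM15} remains attainable up to a constant with menus, private costs, or noise of any magnitude (Corollary~\ref{cor:bbm}).

Two further results mark the boundary of the phenomenon. Theorem~\ref{thm:char} gives a necessary and sufficient condition for any persuasion problem to have $\alpha$-majorized schemes for all groups, weights, and endowments. Section~\ref{sec:lb} shows that none of our three conditions on supply and noise can be dropped. We do not claim that our constants are optimal; the lower bound in~\cite{BMSW24} is $1.5$.

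The proof views a buyer as holding a \emph{budget}, which is the profit the seller forgoes by excluding him. Pooling him with a buyer of higher value converts this budget into surplus for the latter. We route budgets through a flow network. Each cut of the network corresponds to a price floor that the seller could impose, so the cuts bound every scheme. Each flow can be turned into signals at a constant loss. Max-flow min-cut duality joins the two bounds.

\subsection{Related Work}

The closest work is~\cite{BMSW24}. We take from it the fairness notion and the use of binary signals with a \emph{giver} and a \emph{taker}. Its bound on the surplus of the lowest-valued buyers is the corresponding special case of~\eqref{eq:basic}. Later papers use flows and polymatroids to obtain logarithmic majorization factors for persuasion in selection problems~\cite{BMSW25,BMSZ25}. Doval and Smolin~\cite{DS24} describe the welfare profiles of a general persuasion problem through its weighted-utilitarian optima. Augias, Ghersengorin, and Barreto~\cite{AGB24} characterize the segmentations of one market that are optimal for objectives favoring low values.

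The exact result of~\cite{BBM15} fails with menus~\cite{HS22}, with private costs~\cite{DLTZ26}, and with noise~\cite{CDHW20}. Bergemann, Heumann, and Wang~\cite{BHW24} characterize the segmentation that maximizes total consumer surplus under menus, and our binary signals for menus earn what they call the local information rent. The papers~\cite{DLTZ26,CDHW20} optimize aggregate surplus by linear programming. Our price floors are analogous to the uniform upward deviations used for first-price auctions in~\cite{BBM17}.

That polymatroids have exactly majorized points is classical~\cite{Fuj80,Tam95}. Schoot Uiterkamp~\cite{SU22} proved a converse for sets that have such points under all scalings and shifts. Theorem~\ref{thm:char} is an approximate counterpart of these results.

\section{Preliminaries}

\subsection{Basic Setting}

\paragraph{Buyers and Signals.}
Let $N$ be a finite set of buyers, and write $x(S)=\sum_{b\in S}x_b$. In a given market, buyer $b$ has mass $f_b\ge0$, and buyers of mass zero are absent. Masses need not sum to one.

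\begin{definition}[Signal; Signaling Scheme]
A \emph{signal} is a vector $\mu\in\R_+^N$, read as a posterior multiplied by its probability. A \emph{signaling scheme} is a finite list of signals that sum to $f$. Its \emph{surplus vector} $y$ is given by $y_b=\sum_\mu\mu_b\,\mathrm{cs}_b(\mu)$, where $\mathrm{cs}_b(\mu)$ is the expected surplus of $b$ when the seller responds optimally to $\mu$.
\end{definition}

The seller breaks ties toward the lowest price. Scaling a signal does not change her response. We consider three kinds of markets.

\paragraph{Basic Markets.}
Buyer $b$ has a value $v_b>0$ that the intermediary knows. The seller posts a price $p$ maximizing $p\cdot\mu(\{b:v_b\ge p\})$, and $\mathrm{cs}_b(\mu)=(v_b-p)^+$. This is the model of~\cite{BBM15,BMSW24}.

\paragraph{Menu Markets.}
The seller can supply each buyer with $Q(c)$ units of quantity or quality at marginal cost at most $c$. The \emph{supply function} $Q$ is non-decreasing, right-continuous, and zero for $c<0$. Buyer $b$ values every unit at $v_b$, which the intermediary knows. A unit of cost $c$ is sold at a price $p(c)\ge c$ maximizing $(p-c)\cdot\mu(\{b:v_b\ge p\})$, so
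\[
\mathrm{cs}_b(\mu)=\int (v_b-p(c))^+\dd Q(c).
\]
Since $p(c)$ is non-decreasing, these prices form the optimal menu in the model of Mussa and Rosen~\cite{MR78}. If $Q$ is a distribution function, the same formula describes a seller of one good whose private cost is drawn from $Q$.

We assume that \emph{$Q$ is log-concave}. This covers all power cost functions with increasing marginal cost, and all cost distributions with a log-concave density. Let $V(x)=\int(x-c)^+\dd Q(c)=\int_{-\infty}^xQ(c)\dd c$ be the efficient surplus of a buyer with value $x$.

\paragraph{Noisy Markets.}
The seller posts one price, but $v_b$ is now random, with $\Pr[v_b>0]>0$. Signals may depend on $b$ and not on the realization of $v_b$. Let
\[
G_b(p)=\Pr[v_b\ge p],\qquad R_b(p)=p\,G_b(p),\qquad U_b(p)=\E[(v_b-p)^+].
\]
The seller chooses $p$ to maximize $\sum_b\mu_bR_b(p)$, and $\mathrm{cs}_b(\mu)=U_b(p)$. Let $p_b$ be the monopoly price for $b$ alone, and put $\gamma_b=G_b(p_b)$. The quantity $m_b=\E[v_b-p_b\mid v_b\ge p_b]$ measures the prediction error. We make two assumptions.
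\begin{itemize}
\item \emph{Log-concave errors.} Each $v_b$ is a constant or has a log-concave density on $\R$.
\item \emph{Ordered errors.} If $p_g<p_t$, then $m_g\le m_t$.
\end{itemize}
Both hold when a prediction $\theta_b$ is perturbed by additive or multiplicative noise with a common log-concave density, such as a Gaussian of any variance (Lemma~\ref{lem:noise}).

\paragraph{Platforms.}
A \emph{platform} is a finite collection of markets of these kinds on the same set $N$. The masses and values in different markets may be related in any way. Each market has its own seller, who sees only her own signal. A scheme for the platform consists of one scheme per market, and surplus adds across markets. We write $\K$ for the set of surplus vectors of all schemes.

\begin{example}\label{ex:run}
Take buyers $0,1,\dots,n$ of unit mass and two basic markets. In the first, $v_0=1$ and the other values are $2$. At most one unit of surplus is available there, and treating buyers $1,\dots,n$ equally gives each $1/n$. In the second, buyer $1$ is absent, $v_0=n$, and the other values are $n+1$. Here silence induces the price $n$ and gives each of $2,\dots,n$ a surplus of $1$.

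Fairness market by market therefore leaves buyer $1$ with $1/n$. Pooling buyers $0$ and $1$ in the first market instead gives all of $1,\dots,n$ a surplus of $1$. Buyer $0$ gets nothing in any scheme.
\end{example}

\subsection{Fairness Metrics and Polymatroids}

\paragraph{Majorization.}
A \emph{fairness profile} is a partition of $N$ into groups $C_1,\dots,C_k$, with weights $w_i>0$ and endowments $\omega_i\ge0$. Think of group $i$ as $w_i$ people, each with utility $u_i(y)=\omega_i+y(C_i)/w_i$. The total utility of the poorest $\tau$ people is the \emph{sorted prefix sum}
\[
\pf(y,\tau)=\min\Big\{\sum_i\zeta_iu_i(y):0\le\zeta_i\le w_i,\ \sum_i\zeta_i=\tau\Big\}.
\]

\begin{definition}[$\alpha$-Majorization]
Let $\alpha\ge1$. A vector $y\in\K$, or a scheme that yields it, is \emph{$\alpha$-majorized} if $\pf(\alpha y,\tau)\ge\pf(y',\tau)$ for all $y'\in\K$ and all $\tau\in[0,\sum_iw_i]$.
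\end{definition}

With one basic market, singleton groups, $w=f$, and $\omega=0$, this is the definition in~\cite{BMSW24}. The factor multiplies only the surplus, so large endowments do not make the requirement trivial. The following is a variant of a standard fact~\cite{GM06}.

\begin{proposition}[Proved in Appendix~\ref{app}]\label{prop:welfare}
Suppose the weights are integers. Let $\W(y)$ be the value of a symmetric, non-decreasing, concave function at the utilities of the $\sum_iw_i$ people. If $y$ is $\alpha$-majorized, then $\W(y)-\W(0)\ge(\W(y')-\W(0))/\alpha$ for all $y'\in\K$.
\end{proposition}

\paragraph{Polymatroids.}
A \emph{rank function} is a monotone submodular function $\rho:2^N\to\R_+$ with $\rho(\varnothing)=0$. Its \emph{polymatroid} is $\PP(\rho)=\{x\in\R_+^N:x(S)\le\rho(S)\text{ for all }S\}$. A set $S$ is \emph{tight} for $x\in\PP(\rho)$ if $x(S)=\rho(S)$, and $x$ is a \emph{base} if $N$ is tight. We use three standard facts~\cite[Chapter~44]{Sch03}: bases exist; unions and intersections of tight sets are tight; and $\PP(\rho_1+\rho_2)=\PP(\rho_1)+\PP(\rho_2)$.

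\section{Finding the Polymatroid}

We first isolate what the three kinds of markets have in common.

\begin{definition}[Pooling System]
A \emph{pooling system} consists of \emph{budgets} $B_g\ge0$, \emph{gaps} $d_{gt}\ge0$ with $d_{tt}=0$, and \emph{free surpluses} $\ell_t\ge0$, for $g,t\in N$. It defines
\begin{equation}\label{eq:rho}
\rho(S)=\sum_{t\in S}f_t\ell_t+\min_{A\subseteq N}\Big\{\sum_{g\in A}f_gB_g+\sum_{t\in S}f_t\max_{g\notin A}d_{gt}\Big\},
\end{equation}
where an empty maximum is $0$. The system \emph{describes} a market with \emph{losses} $(\beta,\delta,\lambda)$ if:
\begin{itemize}
\item (Bound) Every surplus vector lies in $\PP(\rho)$.
\item (Pair) If $B_g>0$ and $d_{gt}>0$, the signal with mass $\beta/B_g$ on the \emph{giver} $g$ and mass $\delta/d_{gt}$ on the \emph{taker} $t$ gives $t$ total surplus at least $1$.
\item (Solo) The signal with mass $\lambda$ on $t$ alone gives $t$ total surplus at least $\ell_t$.
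\end{itemize}
\end{definition}

In Section~\ref{sec:round}, we turn any point of $\PP(\rho)$ into a scheme.

\begin{lemma}\label{lem:round}
The function~\eqref{eq:rho} is a rank function. Suppose the system describes a market with losses $(\beta,\delta,\lambda)$, and that for some $\theta\in(0,1)$,
\[
\alpha\ \ge\ \lambda+\frac{\beta+\delta\ln(1/\theta)}{1-\theta}.
\]
Then for every $x\in\PP(\rho)$, some scheme has $y\ge x/\alpha$ and at most two buyers in each signal.
\end{lemma}

In Section~\ref{sec:markets}, we find a system for each kind of market.

\begin{lemma}\label{lem:markets}
The three kinds of markets are described by the following pooling systems.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cccc}
 & $B_g$ & $d_{gt}$ & $\ell_t$ & $(\beta,\delta,\lambda)$\\\hline
Basic & $v_g$ & $(v_t-v_g)^+$ & $0$ & $(1,\,1,\,0)$\\
Menu & $V(v_g)$ & $(e+1)(v_t-v_g)^+Q(v_g)$ & $0$ & $(e,\,e(e+1),\,0)$\\
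Noisy & $R_g(p_g)$ & $\gamma_t(p_t-p_g)\,\one[p_t-p_g>8m_t]$ & $10\gamma_tm_t$ & $(8/3,\,2,\,10)$
\end{tabular}
\end{center}
\end{lemma}

Together, these give the main theorem.

\begin{theorem}\label{thm:main}
For any platform, let $\rho$ be the sum of the rank functions of its markets. Then $\K\subseteq\PP(\rho)$. Conversely, for every $x\in\PP(\rho)$, some scheme with at most two buyers per signal has $y\ge x/\alpha$. Here $\alpha=20$, and $\alpha=3.15$ if all markets are basic. The rank function of a basic market is~\eqref{eq:basic}.
\end{theorem}

\begin{proof}
The inclusion follows by summing (Bound) over the markets. For the converse, write $x$ as a sum of one point from each market's polymatroid, and apply Lemma~\ref{lem:round} to each. Take $\theta=1/3$ for basic and noisy markets and $\theta=1/2$ for menu markets. The resulting bounds on $\alpha$ are below $3.15$, $17.3$, and $19.5$, respectively. In a basic market, among the sets $A$ with a given value of $r=\min_{g\notin A}v_g$, the best is $\{g:v_g<r\}$. This turns~\eqref{eq:rho} into~\eqref{eq:basic}.
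\end{proof}

\subsection{From Flows to Signals (Proof of Lemma~\ref{lem:round})}\label{sec:round}

Let $\bar\rho(S)$ denote the minimum in~\eqref{eq:rho}. It is monotone and vanishes at $\varnothing$. With $N_{t,h}=\{g:d_{gt}\ge h\}$, we have
\[
\one[t\in S]\max_{g\notin A}d_{gt}=\int_0^\infty\big(\one[t\in S]-\one[t\in S\text{ and }N_{t,h}\subseteq A]\big)\dd h.
\]
The indicator of a conjunction of memberships is supermodular. Hence the expression in braces in~\eqref{eq:rho} is jointly submodular in $(S,A)$. Minimizing over $A$ preserves submodularity, so $\bar\rho$ and $\rho$ are rank functions.

Fix $x\in\PP(\rho)$ and let $\bar x_t=(x_t-f_t\ell_t)^+$. For any $S$, the set $S'=\{t\in S:\bar x_t>0\}$ satisfies $\bar x(S)=x(S')-\sum_{t\in S'}f_t\ell_t\le\bar\rho(S')\le\bar\rho(S)$. Thus $\bar x\in\PP(\bar\rho)$.

\paragraph{Routing the Budgets.}
Build a network with one giver node and one taker node for each buyer. The source feeds giver $g$ with capacity $f_gB_g$, and taker $t$ feeds the sink with capacity $\bar x_t$. For each $t$, let $0=h_0<h_1<\cdots$ be the distinct values of $d_{gt}$. For each $i\ge1$, add a node $(t,i)$. It has arcs of infinite capacity from all givers with $d_{gt}\ge h_i$, and an arc of capacity $f_t(h_i-h_{i-1})$ to taker $t$.

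Consider a finite cut, and let $A$ and $S$ be the givers and takers on its sink side. Every node $(t,i)$ with $h_i\le\max_{g\notin A}d_{gt}$ lies on the source side. The capacity of the cut is therefore at least
\[
\sum_{g\in A}f_gB_g+\sum_{t\in S}f_t\max_{g\notin A}d_{gt}+\bar x(N\setminus S)\ \ge\ \bar\rho(S)+\bar x(N\setminus S)\ \ge\ \bar x(N).
\]
So some flow saturates all arcs into the sink. Decompose it into paths, and let $\phi_{gt}$ be the amount sent from $g$ to $t$. Then
\begin{equation}\label{eq:flow}
\sum_t\phi_{gt}\le f_gB_g,\qquad\sum_g\phi_{gt}=\bar x_t,\qquad\sum_{g:\,d_{gt}\le h}\phi_{gt}\le f_th\quad\text{for all }h\ge0.
\end{equation}
The last inequality holds because such flow can only use nodes $(t,i)$ with $h_i\le h$.

\paragraph{Trimming the Flow.}
Flow with a small gap needs a large mass of the taker, so we discard some of it. Lay out the flow into $t$ along $(0,\bar x_t]$ in order of increasing gap, and let $D(s)$ be the gap at position $s$. By~\eqref{eq:flow}, $s\le f_tD(s)$. Delete the flow in $(0,\theta\bar x_t]$ and call the rest $\phi'$. If $\bar x_t>0$, then
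\[
\sum_g\phi'_{gt}=(1-\theta)\bar x_t,\qquad
\sum_{g:\,\phi'_{gt}>0}\frac{\phi'_{gt}}{d_{gt}}=\int_{\theta\bar x_t}^{\bar x_t}\frac{\mathrm{d}s}{D(s)}\le f_t\ln(1/\theta).
\]

\paragraph{Building the Signals.}
Whenever $\phi'_{gt}>0$, send the signal in (Pair), scaled by $\phi'_{gt}/((1-\theta)\alpha)$. These signals give $t$ at least $\bar x_t/\alpha$. They use at most $\beta f_b/((1-\theta)\alpha)$ of buyer $b$'s mass as a giver, and at most $\delta f_b\ln(1/\theta)/((1-\theta)\alpha)$ as a taker. By the choice of $\alpha$, at least $\lambda f_b/\alpha$ remains. Put it in a signal of its own, which gives $b$ at least $f_b\ell_b/\alpha$ by (Solo). In total, $y_b\ge(\bar x_b+f_b\ell_b)/\alpha\ge x_b/\alpha$. \qed

\subsection{Bounding Surplus via Price Floors (Proof of Lemma~\ref{lem:markets})}\label{sec:markets}

Condition (Solo) is immediate, since $\ell_t=0$ in the first two rows and $U_t(p_t)=\gamma_tm_t$ in the third. For (Bound), we fix $S$ and $A$ and use only that the seller does not gain by raising her price to a floor $r$ determined by $A$.

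\begin{lemma}\label{lem:floor}
Let values be deterministic, and let $p\ge c$ be an optimal price for a signal $\mu$ at cost $c$. For every $r\in[c,\infty]$ and every $S\subseteq N$,
\[
\sum_{b\in S}\mu_b(v_b-p)^+\le\sum_{b:\,v_b<r}\mu_b(v_b-c)^++\sum_{b\in S}\mu_b(v_b-r)^+.
\]
\end{lemma}

\begin{proof}
This is clear if $p\ge r$ or $r=\infty$. Otherwise, let $\pi(q)$ be the profit at price $q$. Then
\[
\sum_{b\in N}\mu_b\big[(v_b-p)^+-(v_b-r)^+\big]=\sum_{b:\,p\le v_b<r}\mu_b(v_b-c)+\pi(r)-\pi(p).
\]
Each term on the left is non-negative, and $\pi(r)\le\pi(p)$.
\end{proof}

\subsubsection{Basic Markets}

Take $c=0$ and $r=\min_{g\notin A}v_g$, with $r=\infty$ if $A=N$. Every buyer with $v_b<r$ is in $A$, and $(v_t-r)^+=\max_{g\notin A}d_{gt}$. Summing Lemma~\ref{lem:floor} over the signals gives (Bound).

For (Pair), the masses are $1/v_g$ and $1/(v_t-v_g)$. The prices $v_g$ and $v_t$ both earn $v_t/(v_t-v_g)$. The seller posts $v_g$, and $t$ receives exactly $1$.

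\subsubsection{Menu Markets}

\begin{lemma}[Proved in Appendix~\ref{app}]\label{lem:supply}
Let $Q$ be a log-concave supply function.
\begin{enumerate}
\item If $Q(x)>0$ and $m=V(x)/Q(x)$, then $Q(x-m)\ge Q(x)/e$.
\item If $x_1<\dots<x_l<x_{l+1}=v$, then $\sum_{i=1}^l(x_{i+1}-x_i)Q(x_i)\le(e+1)\max_{i\le l}(v-x_i)Q(x_i)$.
\end{enumerate}
\end{lemma}

For (Bound), the floor must depend on the cost. Let $r(c)=\min\{v_g:g\notin A,\ v_g\ge c\}$, with $\min\varnothing=\infty$. Apply Lemma~\ref{lem:floor} at each cost, sum over the signals, and integrate. Every buyer with $c\le v_b<r(c)$ is in $A$, so
\begin{equation}\label{eq:menu}
y(S)\le\sum_{g\in A}f_gV(v_g)+\sum_{t\in S}f_t\int(v_t-r(c))^+\dd Q(c).
\end{equation}
Fix $t$, and let $x_1<\dots<x_l$ be the values below $v_t$ held by buyers outside $A$. Put $x_0=-\infty$ and $x_{l+1}=v_t$. Since $r(c)=x_i$ on $(x_{i-1},x_i]$ for $i\le l$, the integral equals
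\[
\sum_{i=1}^l(v_t-x_i)\big(Q(x_i)-Q(x_{i-1})\big)=\sum_{i=1}^l(x_{i+1}-x_i)Q(x_i).
\]
By Lemma~\ref{lem:supply}(2), this is at most $\max_{g\notin A}d_{gt}$.

For (Pair), let $m=V(v_g)/Q(v_g)>0$. The signal has mass $e/((v_t-v_g)Q(v_g))$ on $t$, which is $\eta=m/(v_t-v_g)$ times its mass on $g$. For $c\le v_g-m$,
\[
(1+\eta)(v_g-c)-\eta(v_t-c)=v_g-c-m\ge0,
\]
so a unit of cost $c$ is priced at $v_g$. By Lemma~\ref{lem:supply}(1), there are at least $Q(v_g)/e$ such units. Each gives $t$ a surplus of $v_t-v_g$ per unit of mass, for a total of at least $1$.

\subsubsection{Noisy Markets}

Noise interferes with pooling two buyers whose prices are close. It also leaves each buyer some surplus when he is revealed. We charge the first effect to the second. Write $s_b=\gamma_bm_b$.

\begin{lemma}[Proved in Appendix~\ref{app}]\label{lem:noise}
Suppose errors are log-concave.
\begin{enumerate}
\item $R_b$ has a unique maximizer $p_b$ and is non-decreasing on $[0,p_b]$.
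\item $\E[v_b^+]\le R_b(p_b)+2s_b$.
\item $R_b(p_b+a)<R_b(p_b)/4$ for all $a>4m_b$.
\item Errors are ordered if, for a common $\xi$, every $v_b$ is distributed as $\theta_b+\xi$, or every $v_b$ is distributed as $\theta_b\xi$ with $\theta_b>0$.
\end{enumerate}
\end{lemma}

For (Bound), let $r=\min_{g\notin A}p_g$, with $r=\infty$ and $R_b(\infty)=0$ if $A=N$. Consider a signal $\mu$ with optimal price $p$, and let $p'=\min\{p,r\}$. We have $U_b(p)\le U_b(p')$ and $\sum_b\mu_b(R_b(p')-R_b(r))\ge0$. Hence
\[
\sum_{b\in S}\mu_bU_b(p)\le\sum_{b\in N}\mu_b\Delta_b,\qquad\text{where }\Delta_b=\one[b\in S]\,U_b(p')+R_b(p')-R_b(r).
\]
We bound $\Delta_b$ using $U_b(p')+R_b(p')\le\E[v_b^+]\le R_b(p_b)+2s_b$.
\begin{itemize}
\item If $p_b<r$, then $b\in A$, and $\Delta_b\le B_b+2s_b\one[b\in S]$.
\item If $p_b\ge r$ and $b\notin S$, then $\Delta_b\le0$ by Lemma~\ref{lem:noise}(1).
\item If $p_b\ge r$ and $b\in S$, then $R_b(r)\ge r\gamma_b$, so $\Delta_b\le2s_b+\gamma_b(p_b-r)$. The last term is at most $8s_b$ when $p_b-r\le8m_b$. Otherwise it equals $d_{gb}$ for the buyer $g\notin A$ with $p_g=r$. So $\Delta_b\le\ell_b+\max_{g\notin A}d_{gb}$.
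\end{itemize}
Summing over the signals gives (Bound).

For (Pair), let $a=p_t-p_g$. Since errors are ordered, $a>8m_t\ge8m_g$. The masses are $8/(3R_g(p_g))$ on $g$ and $2/(\gamma_ta)$ on $t$. The price $p_g$ earns at least $8/3+2p_g/a$. By Lemma~\ref{lem:noise}(3), a price of $p_g+a/2$ or more earns strictly less than
\[
2/3+2p_t/a=8/3+2p_g/a.
\]
The seller's price is therefore below $p_t-a/2$. So $t$ gains at least $\gamma_ta/2$ per unit of mass, and at least $1$ in total. This completes the proof of Lemma~\ref{lem:markets}. \qed

\subsection{Total Consumer Surplus}

Let $\mathrm{Opt}$ be the efficient surplus of a market, and $\mathrm{Rev}$ the seller's profit without signals. Even an intermediary who knows all values and costs cannot give the buyers more than $\mathrm{Opt}-\mathrm{Rev}$.

\begin{corollary}\label{cor:bbm}
Every menu market and every noisy market has a scheme with total consumer surplus at least $(\mathrm{Opt}-\mathrm{Rev})/20$.
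\end{corollary}

\begin{proof}
Fix $A$. In a menu market, the seller can charge the prices $r(c)$, so $\mathrm{Opt}-\mathrm{Rev}$ is at most the right side of~\eqref{eq:menu} with $S=N$. In a noisy market she can charge $r$, so it is at most $\sum_bf_b(\E[v_b^+]-R_b(r))$. The bounds on $\Delta_b$ for $b\in S$ apply to these terms as well. In both cases, minimizing over $A$ gives $\mathrm{Opt}-\mathrm{Rev}\le\rho(N)$. Apply Theorem~\ref{thm:main} to a base.
\end{proof}

\section{Finding a Majorized Signaling Scheme}

\begin{theorem}\label{thm:fair}
Every platform has a $20$-majorized scheme for every fairness profile. If all markets are basic, it has a $3.15$-majorized scheme in which every buyer always buys. For rational data, the latter can be computed in polynomial time.
\end{theorem}

We prove this in Section~\ref{sec:fair}, and give the general characterization in Section~\ref{sec:char}. Both rest on the next lemma. A \emph{poor set} of $x\in\R_+^N$ is the union of all groups whose utility $u_i(x)$ is at most some threshold.

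\begin{lemma}\label{lem:poor}
If $x(L)\ge y'(L)$ for every poor set $L$ of $x$, then $\pf(x,\tau)\ge\pf(y',\tau)$ for all $\tau$.
\end{lemma}

\begin{proof}
Suppose $\tau$ is the total weight of a poor set $L$. Then
\[
\pf(x,\tau)=\sum_{C_i\subseteq L}w_i\omega_i+x(L)\ge\sum_{C_i\subseteq L}w_i\omega_i+y'(L)\ge\pf(y',\tau).
\]
Such $\tau$ include $0$ and $\sum_iw_i$. Between two consecutive ones, $\pf(x,\cdot)$ is linear and $\pf(y',\cdot)$ is convex.
\end{proof}

\subsection{Balancing the Markets (Proof of Theorem~\ref{thm:fair})}\label{sec:fair}

We follow Fujishige's argument~\cite{Fuj80}. Let $\rho_j$ be the rank function of market $j$. Choose bases $x^j$ of $\PP(\rho_j)$ so that $x=\sum_jx^j$ minimizes $\sum_iw_iu_i(x)^2$.

Let $L\ne\varnothing,N$ be a poor set of $x$, and fix a market $j$. Take $b\in L$ and $b'\notin L$. Moving a small amount from $x^j_{b'}$ to $x^j_b$ would lower the objective, so it must violate a constraint. Non-negativity of a base follows from its other constraints, because $x^j_{b'}\ge\rho_j(N)-\rho_j(N\setminus\{b'\})\ge0$. Hence some tight set $T_{bb'}$ contains $b$ but not $b'$. It follows that $L=\bigcup_{b\in L}\bigcap_{b'\notin L}T_{bb'}$ is tight for $x^j$.

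So every poor set, including $\varnothing$ and $N$, satisfies $x(L)=\sum_j\rho_j(L)\ge y'(L)$ for all $y'\in\K$. Theorem~\ref{thm:main} gives a scheme with $\alpha y\ge x$. It is $\alpha$-majorized by Lemma~\ref{lem:poor} and the monotonicity of $\pf$.

In basic markets, every signal we use is priced at its lowest value, so every buyer buys. The bases of a market are the vectors delivered to the takers by flows of value $\rho_j(N)$ in the network of Section~\ref{sec:round}, with the sink capacities removed. Finding $x$ is thus a convex quadratic program of polynomial size, which is solvable in polynomial time~\cite{KTK79}. Building the signals takes one maximum flow and a sort. \qed

\paragraph{Monotonicity.}
In the setting of~\cite{BMSW24}, our scheme also gives higher values weakly higher expected surplus, as theirs does. There $y=x/\alpha$ exactly. Suppose $v_b<v_{b'}$ but $x_b/f_b>x_{b'}/f_{b'}$. Some poor set $L$ contains $b'$ and not $b$. It is tight, say with minimizer $r$ in~\eqref{eq:basic}. Using the same $r$ for $L\cup\{b\}$ and $L\setminus\{b'\}$ gives $x_b/f_b\le(v_b-r)^+$ and $x_{b'}/f_{b'}\ge(v_{b'}-r)^+$, a contradiction.

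\subsection{When Is Approximate Majorization Possible?}\label{sec:char}

The next theorem applies to the set of utility vectors of any persuasion problem, provided it is compact. It reduces majorization to serving the agents in a fixed order of priority.

\begin{theorem}\label{thm:char}
Let $\K\subseteq\R_+^N$ be non-empty, compact, and convex, and let $\alpha\ge1$. The following are equivalent.
\begin{enumerate}
\item For every fairness profile, $\K$ has an $\alpha$-majorized point.
\item For every ordering of $N$, some $y\in\K$ satisfies $\alpha y(S)\ge y'(S)$ for all prefixes $S$ of the ordering and all $y'\in\K$.
\end{enumerate}
That (1) implies (2) requires only that $\K$ be bounded.
\end{theorem}

\begin{proof}
Assume (1) and fix an ordering. Take singleton groups of unit weight. Give the $i$th buyer the endowment $iM$, where $M$ exceeds $\alpha$ times every coordinate of every point of $\K$. Then $u(\alpha y)$ and $u(y')$ are both sorted in the given order, for all $y,y'\in\K$. The majorization inequalities at integer $\tau$ are exactly (2).

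Assume (2) and fix a profile. For $y\in\K$, let $\Gamma(y)$ be the set of $z\in\K$ such that $\alpha z(L)\ge y'(L)$ for every poor set $L$ of $\alpha y$ and every $y'\in\K$. This set is convex. It is non-empty because the poor sets are nested, and hence are prefixes of one ordering. If $y^n\to y$, each poor set of $\alpha y$ is a poor set of $\alpha y^n$ for all large $n$. Thus $\Gamma$ has a closed graph. Kakutani's fixed point theorem gives $y\in\Gamma(y)$. Apply Lemma~\ref{lem:poor} with $x=\alpha y$.
\end{proof}

Condition (2) is preserved under Minkowski sums. So for arbitrary persuasion problems of this kind, the best factor for their combination is at most the largest of their separate factors. Averaging the best point for each prefix also shows that $\alpha=|N|$ is always possible.

\section{Lower Bounds}\label{sec:lb}

Without our assumptions, this trivial factor is essentially the best one, already for a single market.

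\begin{theorem}\label{thm:lb}
Drop any one of the following: log-concave supply, log-concave errors, or ordered errors. Then for every $n$ and every $1\le\alpha<n/2$, some market with $n+1$ buyers has no $\alpha$-majorized scheme for some fairness profile.
\end{theorem}

Each instance has buyers $0,1,\dots,n$ and a parameter $\eps\to0$. We exhibit numbers $a_j>0$ with $a_j/a_{j+1}\to0$ and a constant $C\le2$ such that:
\begin{itemize}
\item[(a)] for each $j\ge1$, some scheme has $y_j\ge a_j$;
\item[(b)] every scheme has $\sum_{j=1}^ny_j/a_j\le C+o(1)$.
\end{itemize}
This suffices. Suppose $y$ satisfies condition (2) of Theorem~\ref{thm:char} for the ordering $1,\dots,n,0$. Then $y_1+\dots+y_j\ge a_j/\alpha$ by (a), while $y_1+\dots+y_{j-1}=o(a_j)$ by (b). Hence $y_j/a_j\ge1/\alpha-o(1)$ for every $j$, and (b) gives $\alpha\ge n/C-o(1)$.

\subsection{Supply That Is Not Log-Concave}

Let $h_j=\eps^{-2j}$ and $a_j=\eps^{-j}$. Buyer $0$ has mass $1$ and value $h_n$. Buyer $j\ge1$ has mass $h_j$ and value $h_n+1$. For $k=1,\dots,n$, the seller has $\eps^k$ units of cost $h_n-h_k$. In a signal $\mu$, these units are sold at the lower value exactly when $\sum_{j\ge1}\mu_j\le h_k\mu_0$. Pooling buyer $0$ with buyer $j$ gives (a).

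For (b), consider a signal with positive surplus, and let $k$ be the smallest index satisfying this inequality. Each buyer gains at most $\eps^k/(1-\eps)$ per unit of mass. The buyers $j\ge k$ contribute at most
\[
\frac{h_k\mu_0\,\eps^k}{(1-\eps)a_k}=\frac{\mu_0}{1-\eps}
\]
to $\sum_jy_j/a_j$. Over all signals with $k>j$, buyer $j$ contributes at most $h_j\eps^{j+1}/((1-\eps)a_j)=\eps/(1-\eps)$. The total is at most $(1+n\eps)/(1-\eps)$, so $C=1$.

\subsection{Errors That Are Not Log-Concave}

Buyer $0$ has mass $\eps^n$ and value $1$. Buyer $j\ge1$ has mass $1$. His value is $2$ with probability $(1+\eps^j)/2$ and is $1$ otherwise. Every $m_b$ is zero, so errors are ordered. The seller posts $1$ exactly when $\sum_{j\ge1}\eps^j\mu_j\le\mu_0$, and otherwise no buyer gains. Let $a_j=\eps^{n-j}(1+\eps^j)/2$. Pooling buyer $0$ with mass $\eps^{n-j}$ of buyer $j$ gives (a). Summing the inequality over the signals priced at $1$ gives (b) with $C=1$.

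\subsection{Errors That Are Not Ordered}

Let $h_n=\eps$, let $h_{j-1}=h_j^4$ for $j\ge2$, and let $h_0=0$. Buyer $0$ has mass $1$ and a value uniform on $[0,1]$. Buyer $j\ge1$ has mass $h_j$ and the constant value $v_j=1/2+h_j$. Pooling buyers $0$ and $j$ induces the price $1/2+h_j/2$, which gives (a) with $a_j=h_j^2/2$.

Every signal has a price $p\ge1/2$, because revenue increases on $[0,1/2]$. If $p<r\le v_j$, comparing the revenues at $p$ and $r$ gives
\[
(r-p)\,\mu_j\le\mu_0\,(r-1/2)^2+\sum_{1\le i<j}\mu_i.
\]
Over all signals, the last sum totals at most $2h_j^4$. Buyer $j$ gains in two kinds of signals.
\begin{itemize}
\item Signals with $p-1/2\in[h_{j-1},h_j)$. Let $\theta_j$ be buyer $0$'s mass in them. Taking $r=v_j$ shows that they give $j$ at most $\theta_jh_j^2+2h_j^4$.
\item Signals with $p-1/2<h_{j-1}$. Take $r=1/2+h_j^2$, so that $r-p\ge h_j^2/2$. These signals contain at most $6h_j^2$ of $j$'s mass, and give him at most $6h_j^3$.
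\end{itemize}
Thus $y_j/a_j\le2\theta_j+O(\eps)$. Since $\sum_j\theta_j\le1$, (b) holds with $C=2$. This proves Theorem~\ref{thm:lb}. \qed

\begin{thebibliography}{BMSW25}\small
\bibitem[AGB24]{AGB24} V.~Augias, A.~Ghersengorin, and D.~M.~A. Barreto. Redistribution through market segmentation. arXiv:2406.14174.
\bibitem[AR03]{AR03} S.~P. Anderson and R.~Renault. Efficiency and surplus bounds in Cournot competition. \emph{Journal of Economic Theory}, 2003.
\bibitem[BBM15]{BBM15} D.~Bergemann, B.~Brooks, and S.~Morris. The limits of price discrimination. \emph{American Economic Review}, 2015.
\bibitem[BBM17]{BBM17} D.~Bergemann, B.~Brooks, and S.~Morris. First-price auctions with general information structures: Implications for bidding and revenue. \emph{Econometrica}, 2017.
\bibitem[BHW24]{BHW24} D.~Bergemann, T.~Heumann, and M.~C. Wang. Screening and segmenting: A consumer surplus perspective. arXiv:2401.12366.
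\bibitem[BMSW24]{BMSW24} S.~Banerjee, K.~Munagala, Y.~Shen, and K.~Wang. Fair price discrimination. \emph{SODA}, 2024. arXiv:2305.07006.
\bibitem[BMSW25]{BMSW25} S.~Banerjee, K.~Munagala, Y.~Shen, and K.~Wang. Majorized Bayesian persuasion and fair selection. \emph{SODA}, 2025. arXiv:2410.11798.
\bibitem[BMSZ25]{BMSZ25} Y.~Bai, K.~Munagala, Y.~Shen, and D.~Zhu. Fair multi-agent persuasion with submodular constraints. arXiv:2511.08538.
\bibitem[BP65]{BP65} R.~E. Barlow and F.~Proschan. \emph{Mathematical Theory of Reliability}. Wiley, 1965.
\bibitem[CDHW20]{CDHW20} R.~Cummings, N.~R. Devanur, Z.~Huang, and X.~Wang. Algorithmic price discrimination. \emph{SODA}, 2020.
\bibitem[DLTZ26]{DLTZ26} Y.~Deng, Y.~Li, W.~Tang, and H.~Zhang. The limits of price discrimination with a Bayesian seller. \emph{EC}, 2026. arXiv:2607.12615.
\bibitem[DS24]{DS24} L.~Doval and A.~Smolin. Persuasion and welfare. \emph{Journal of Political Economy}, 2024.
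\bibitem[Fuj80]{Fuj80} S.~Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. \emph{Mathematics of Operations Research}, 1980.
\bibitem[GM06]{GM06} A.~Goel and A.~Meyerson. Simultaneous optimization via approximate majorization for concave profits or convex costs. \emph{Algorithmica}, 2006.
\bibitem[HS22]{HS22} N.~Haghpanah and R.~Siegel. The limits of multiproduct price discrimination. \emph{American Economic Review: Insights}, 2022.
\bibitem[KG11]{KG11} E.~Kamenica and M.~Gentzkow. Bayesian persuasion. \emph{American Economic Review}, 2011.
\bibitem[KTK79]{KTK79} M.~K. Kozlov, S.~P. Tarasov, and L.~G. Khachiyan. Polynomial solvability of convex quadratic programming. \emph{Soviet Mathematics Doklady}, 1979.
\bibitem[MOA11]{MOA11} A.~W. Marshall, I.~Olkin, and B.~C. Arnold. \emph{Inequalities: Theory of Majorization and Its Applications}. Springer, 2011.
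\bibitem[MR78]{MR78} M.~Mussa and S.~Rosen. Monopoly and product quality. \emph{Journal of Economic Theory}, 1978.
\bibitem[Sch03]{Sch03} A.~Schrijver. \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer, 2003.
\bibitem[SU22]{SU22} M.~H.~H. Schoot Uiterkamp. A characterization of simultaneous optimization, majorization, and (bi)submodular polyhedra. arXiv:2201.06596.
\bibitem[Tam95]{Tam95} A.~Tamir. Least majorized elements and generalized polymatroids. \emph{Mathematics of Operations Research}, 1995.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:welfare}]
Suppose that for every $k$, the $k$ smallest entries of one vector sum to at least those of another. Then every symmetric, non-decreasing, concave function is at least as large on the first vector~\cite[Chapter~3]{MOA11}. Hence $\W(\alpha y)\ge\W(y')$. Since $u$ is affine, concavity gives $\W(y)\ge\frac1\alpha\W(\alpha y)+(1-\frac1\alpha)\W(0)$.
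\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:supply}]
Part (1) is a classical bound from reliability theory~\cite{BP65}. Draw $c$ from the distribution function $F=Q/Q(x)$ on $(-\infty,x]$, so that $\E[c]=x-m$. Since $\Pr[F(c)\le q]\le q$ for all $q\in[0,1]$, we have $\E[\ln F(c)]\ge-1$. Jensen's inequality gives $\ln F(x-m)\ge-1$.

For part (2), let $M=\max_{i\le l}(v-x_i)Q(x_i)$. Let $k\le l$ be the last index with $V(x_k)\le(v-x_k)Q(x_k)$, or $k=0$ if there is none. If $k\ge1$, the terms with $i<k$ sum to at most $V(x_k)\le M$, and the term $i=k$ is at most $M$.

If $k<l$, put $z=x_{k+1}$, so that $V(z)>(v-z)Q(z)$ and $Q(z)>0$. Take $x>z$ and write $Q(x)=Q(z)e^{\sigma(x-z)}$. If $\sigma>0$, log-concavity gives $Q(z-h)\le Q(z)e^{-\sigma h}$ for all $h\ge0$. Then $V(z)\le Q(z)/\sigma$, so $\sigma<1/(v-z)$. Hence the terms with $i>k$ sum to at most
\[
\int_z^vQ(x)\dd x\le Q(z)\int_z^ve^{(x-z)/(v-z)}\dd x=(e-1)(v-z)Q(z)\le(e-1)M.
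\]
The three parts add up to at most $(e+1)M$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:noise}]
Parts (1)--(3) are clear for a constant value, and so is part (4) for a constant $\xi$. So assume a log-concave density $\varphi$, and drop the subscript $b$. The tail $G$ is then continuous and log-concave, and the mean is finite.

(1) The revenue $R(q)$ is continuous and tends to $0$ as $q\to0$ and as $q\to\infty$. Its logarithm $\ln q+\ln G(q)$ is strictly concave where it is finite.

(2) See~\cite{AR03} for related surplus bounds. We have $\E[v^+]=R(p)+s+\int_0^px\varphi(x)\dd x$, so it suffices to bound the integral by $s$. It vanishes unless $p$ is interior to the support. In that case $\varphi$ is continuous at $p$, and optimality gives $\gamma=p\,\varphi(p)$. Rescale values so that $p=1$. By log-concavity, there is a real $u$ with $\varphi(x)\le\gamma e^{u(x-1)}$ for all $x$.

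Let $J(h)=\int_0^he^{uz}\dd z$, so that $G(1+h)\ge\gamma(1-J(h))$. Letting $h\to\infty$ shows $J(\infty)\ge1$, so $u\ge-1$. Substitute $q=J(h)$, for which $\mathrm{d}q=(1+uq)\dd h$. This gives
\[
s=\int_0^\infty G(1+h)\dd h\ \ge\ \gamma\int_0^1\frac{1-q}{1+uq}\dd q\ \ge\ \gamma\int_0^1(1-q)e^{-uq}\dd q\ \ge\ \int_0^1x\varphi(x)\dd x.
\]

(3) By optimality, the right derivative of $\ln G$ at $p$ is at most $-1/p$. So $G(p+h)\le\gamma e^{-h/p}$ for $h\ge0$, and $m\le p$. We may assume $G(p+a)=\gamma e^{-\sigma}$ with $0<\sigma<\infty$. Log-concavity gives $G(p+h)\ge\gamma e^{-\sigma h/a}$ on $[0,a]$. Hence $m\ge a(1-e^{-\sigma})/\sigma\ge a/(1+\sigma)$, that is, $\sigma\ge a/m-1$. For $a>4m$,
\[
\frac{R(p+a)}{R(p)}=\Big(1+\frac ap\Big)e^{-\sigma}\le\Big(1+\frac am\Big)e^{1-a/m}\le5e^{-3}<\frac14.
\]

(4) In the multiplicative case, $p_b$ and $m_b$ are both proportional to $\theta_b$. In the additive case, let $\Lambda(z)=-\ln\Pr[\xi\ge z]$, which is convex, and let $z_b=p_b-\theta_b$. Optimality of $p_b$ says that $1/p_b$ is a subgradient of $\Lambda$ at $z_b$. So $p_g<p_t$ implies $z_g\ge z_t$. Finally, $m_b=\int_0^\infty e^{\Lambda(z_b)-\Lambda(z_b+h)}\dd h$ is non-increasing in $z_b$ by convexity. Thus $m_g\le m_t$.
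\end{proof}

\end{document}
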